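# Collective modes of the quenched unitary Bose gas: Instability of the prethermal state

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the doublet level, the cumulant theory of a Bose gas quenched to unitarity predicts a uniform prethermal state with a Bogoliubov spectrum and a real sound velocity $c_{\rm pth}$. We show that, within the same model, this state is dynamically unstable. We derive the collective-mode equation of an arbitrary isotropic steady state with pairing field $\Delta\neq0$. Every gapless state of this kind has growing density modes, whatever its occupation numbers and the scattering length. The prethermal state has exactly one growing mode at each wavenumber below a critical value and none above it. Its collective sound velocity is imaginary, with modulus between $0.77c_{\rm pth}$ and $0.81c_{\rm pth}$, and its largest growth rate lies between $|\mu|/2\hbar$ and $|\mu|/\hbar$. An exact inequality then shows that the doublet description of the response and of the fluctuations cannot both survive beyond a time of the order of the Fermi time. All results are analytic.

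## I. Introduction

A Bose condensate can be ramped to a Feshbach resonance faster than it is lost to recombination. Its early evolution is then governed by the density scales $k_{\rm n}=(6\pi^2n)^{1/3}$, $E_{\rm n}=\hbar^2k_{\rm n}^2/2m$ and $t_{\rm n}=\hbar/E_{\rm n}$, and its momentum distribution passes through a prethermal plateau [2,3].

Colussi *et al.* [1] described this evolution with a hierarchy of cumulants. The lowest truncation, the doublet model, is the time-dependent Hartree-Fock-Bogoliubov theory also used in Refs. [4–6]. Their simulations reach a state with $\mu\approx\Delta\approx-0.5E_{\rm n}$ and a gapless one-particle spectrum, from which they obtain the sound velocity $c_{\rm pth}=\sqrt{|\mu|/m}$. They attribute the departure from this state to higher cumulants. Those have been simulated at the triplet level in single-channel [1,7] and two-channel [8] models. These calculations impose translation invariance, so they do not test whether the prethermal state is stable or whether it carries sound.

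There are reasons for doubt. Paired Bose gases in equilibrium can have a negative compressibility [9–12], and the small oscillations of such states have been studied in the random-phase approximation [10,13]. In fermionic superfluids, quenches can produce spatial instabilities, for example through an oscillating order parameter [14–16]. Neither line of work settles the question. The prethermal state has a constant order parameter and nonthermal occupations. Its energy vanishes at every density, so an estimate from the equation of state gives no sign.

Here we determine all growing modes of this state and bound their rates. The instability does not rely on the details of the post-quench distribution: it is present in every gapless paired steady state of the zero-range model.

Section II defines the model, and Sec. III gives the collective-mode equation. Section IV establishes the instability for general steady states. Section V treats the prethermal state and the consequences for higher cumulants, and Sec. VI concludes. Algebra and estimates are collected in the Appendices.

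## II. Many-Body Model

### A. Doublet model in real space

We set $\hbar=m=1$ and write $\int_{\bf k}=\int d^3k/(2\pi)^3$. Without translation invariance, the doublet model in a frame rotating at frequency $\mu$ is

$$
i\partial_t\hat\psi=\left(-\tfrac12\nabla^2-\mu\right)\hat\psi+\Delta\hat\psi^\dagger,\qquad \Delta({\bf r},t)=g\langle\hat\psi\hat\psi\rangle,\qquad \frac1g=\frac1{4\pi a}-\int_{\bf k}\frac1{k^2}. \tag{1}
$$

The field $\hat\psi$ includes the condensate. We take the zero-range limit, in which the momentum cutoff $\Lambda$ tends to infinity. The Hartree-Fock energies are of order $gn\propto1/\Lambda$ and drop out, as in the universal limit of Ref. [1].

For a uniform gas, $n_{\bf k}=\langle\hat a^\dagger_{\bf k}\hat a_{\bf k}\rangle$ and $c_{\bf k}=\langle\hat a_{-\bf k}\hat a_{\bf k}\rangle$ obey

$$
i\dot c_{\bf k}=2\xi c_{\bf k}+\Delta(1+2n_{\bf k}),\qquad i\dot n_{\bf k}=\Delta c_{\bf k}^*-\Delta^*c_{\bf k},\qquad \xi=\tfrac12k^2-\mu. \tag{2}
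$$

A condensate contributes a delta function to both.

### B. Uniform steady states

Consider an isotropic steady state with $\Delta=-D<0$. Stationarity gives $\xi c_{\bf k}=D(n_{\bf k}+\frac12)$. The positivity condition $|c_{\bf k}|^2\le n_{\bf k}(n_{\bf k}+1)$ then requires $\mu\le-D$. With $E=\sqrt{\xi^2-D^2}$, the state takes the form

$$
n_{\bf k}+\tfrac12=\xi w,\qquad c_{\bf k}=Dw,\qquad w=\frac{1+2f_k}{2E}+\frac{n_0}{D}(2\pi)^3\delta({\bf k}). \tag{3}
$$

The quasiparticle occupations $f_k\ge0$ need not be thermal. Self-consistency requires $1/g+\int_{\bf k}w=0$. The state is gapless when $\mu=-D$, and a condensate is possible only in that case.

We assume that the density is finite and that $f_k$ is continuously differentiable for $k>0$ and $O(k^{-4})$ at large $k$. Unless $D$ is displayed, we use units with $D=1$.

## III. Equations of Motion for Fluctuations

Let $\Delta=-1+\delta_1+i\delta_2$, where the real fields $\delta_1,\delta_2$ have Fourier components proportional to $e^{\gamma t+i{\bf q\cdot r}}$. Perturbations that leave $\Delta$ unchanged have real frequencies, so every exponentially growing mode has this form.

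Primes denote quantities evaluated at ${\bf k'=k+q}$, and an overbar denotes the average over directions of $\bf k$. We define

$$
y=\gamma^2,\qquad S=\xi+\xi',\qquad d=\xi'-\xi={\bf k\cdot q}+\tfrac12q^2,\qquad x=2\xi,\qquad Z=S^2+y, \tag{4}
$$

$$
P=(Sd+y)^2+4E^2y=(d^2+y)Z-4y=\prod_\pm\left[y+(E'\pm E)^2\right],\qquad L=\frac{Sd+y}{P}. \tag{5}
$$

Linearizing Eq. (1) (Appendix A) gives $\mathcal Mu=0$ for $u=(\delta_1,-\gamma\delta_2)$, with

$$
\mathcal M(q,y)=\int_{\bf k}w\begin{pmatrix}(4-d^2-y)L&[x(d^2+y)+4d]/P\\ [x(d^2+y)+4d]/P&(d^2+y)L/y\end{pmatrix}. \tag{6}
$$

Angular integrals are performed first. This is the bosonic, nonthermal counterpart of the amplitude-phase equation for paired fermions [17]. Growing modes are the zeros of $\det\mathcal M$ with $y\notin(-\infty,0]$.

Inserting $(d^2+y)/P=(1+4y/P)/Z$ separates $\mathcal M$ into two parts:

$$
\mathcal M=\begin{pmatrix}-U&V\\V&U/y\end{pmatrix}+4\int_{\bf k}\frac{wL}{Z}\begin{pmatrix}S^2&S\\S&1\end{pmatrix}, \tag{7}
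$$

$$
U=\int_{\bf k}w\Big(1-\frac{xS}{Z}\Big)=U_0+y\int_{\bf k}\frac{wx}{SZ},\qquad U_0=\int_{\bf k}w\Big(1-\frac xS\Big),\qquad V=\int_{\bf k}\frac{wx}{Z}. \tag{8}
$$

The exchange ${\bf k}\leftrightarrow-{\bf k'}$ reverses $d$ and preserves $S$, $Z$ and $P$. In Eq. (7) we may therefore replace $wL$ by

$$
\rho=\frac{w_+y+w_-Sd}{P},\qquad w_\pm=\frac{w\pm w'}2. \tag{9}
$$

For $y>0$, $\rho$ is nonnegative whenever $w$ is nonincreasing. We also write $J=\int_{\bf k}wL=\int_{\bf k}\rho$.

Two limits check Eq. (6).

- A pure condensate gives $y=q^2-q^4/4$, the usual modulational instability of an attractive gas.
- For $f=0$ and $|\mu|\simeq1/2a^2\gg1$ with $a>0$, the gas is a condensate of dimers. At small $q$ one has $U\simeq aq^2/32\pi$, $V\simeq n\simeq a/8\pi$ and $J\simeq a^3/32\pi$, so $y=2\pi naq^2$. This corresponds to the dimer-dimer scattering length $-4a$ found in Ref. [12].

## IV. Instability of Paired Steady States

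### A. Existence of growing modes

*Suppose that the state (3) is gapless, or that $f_k$ is nonincreasing. Then every sufficiently small $q>0$ has a mode with real growth rate $0<\gamma<D$.* This holds at any scattering length.

As $y\to0^+$, $\mathcal M_{12}$ stays finite and $\mathcal M_{22}\simeq U_0/y$. The remaining element tends to (Appendix B)

$$
\Gamma(q)=4J_0-U_0,\qquad J_0={\rm PV}\!\int_{\bf k}\frac{w}{Sd}. \tag{10}
$$

The angular average in $U_0$ can be written as

$$
\overline{1/S}=\int_0^\infty\frac{dt}{(t+x)^2+q^2(t+2|\mu|)+q^4/4}<\frac1x. \tag{11}
$$

Hence $U_0$ increases strictly with $q$, from $0$ to $\infty$.

It remains to show that $J_0$ stays positive as $q\to0$. For a gapless state, write $1/Sd=(1/d-1/S)/x$. The second term gives a bounded contribution by Eq. (11). The first has the positive average

$$
\overline{1/d}=\frac1{2kq}\ln\left|\frac{2k+q}{2k-q}\right|\ \xrightarrow[q\to0]{}\ \frac1{2k^2}.
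$$

Since $w\ge1/2E\simeq1/2k$ at small $k$, Fatou's lemma gives $J_0\to+\infty$.

If instead $f$ is nonincreasing, then $wE\ge w'E'$ for $E'>E$. This gives

$$
J_0=\int_{\bf k}\frac{w_-}{Sd}\ge\int_{\bf k}\frac1{4EE'(E+E')},
$$

which is bounded away from zero as $q\to0$.

In both cases $\Gamma(q)>0$ at small $q$, so $\mathcal M$ is positive definite at small $y>0$. At $y=1$, however, Eq. (6) gives

$$
\mathcal M_{11}-2\mathcal M_{12}+\mathcal M_{22}=-4\int_{\bf k}\frac{w(\xi-1)(d-1)^2}{P}<0. \tag{12}
$$

The lower eigenvalue of $\mathcal M$ must therefore vanish at some $y\in(0,1)$, which proves the statement. The bound $\gamma<D$ is sharp, since a pure condensate reaches $\gamma=D$ at $q^2=2$.

### B. Number of growing modes

*If $f_k$ is nonincreasing, there is exactly one growing mode when $\Gamma(q)>0$ and none otherwise.* As in the stability theory of plasmas [18], monotonicity of the distribution fixes the sign of the spectral weights.

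The symmetrized integrand of Eq. (6) is rational in $y$. Its poles lie at $y=0$ and $y=-\Omega_\pm^2$, where $\Omega_\pm=E'\pm E$. Reading off the residues from Eqs. (6), (7) and (9) gives

$$
\mathcal M=\int_{\bf k}\left\{\begin{pmatrix}-w_+&0\\0&w_-d/Sy\end{pmatrix}+\sum_\pm\frac{r_\pm}{y+\Omega_\pm^2}\begin{pmatrix}S^2&S\\S&1\end{pmatrix}\right\},\qquad r_\pm=\frac{\Omega_\pm\,(w/E'\pm w'/E)}{S^2-\Omega_\pm^2}. \tag{13}
$$

We have $S>\Omega_+$, and $wE$ is nonincreasing. Thus $r_+>0$, $r_-\ge0$ and $w_-d\ge0$.

For nonreal $y$, ${\rm Im}\,\mathcal M$ is then a definite matrix, so $\mathcal M$ has no null vector. For $y>0$, $\partial_y\mathcal M$ is negative definite and $\mathcal M_{22}>0$. The upper eigenvalue is therefore positive, while the lower one decreases strictly from $\Gamma(q)$ and is negative at $y=1$. This proves the statement.

Denoting the unique rate by $\gamma_q$, we also obtain the criterion

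$$
\gamma_q>\gamma>0\quad\Longleftrightarrow\quad\det\mathcal M(q,\gamma^2)>0. \tag{14}
$$

### C. Density response

An external potential $\phi$ produces the density modulation $\delta n=\chi\phi$, where (Appendix A)

$$
\chi=\chi_0+b^{\sf T}\mathcal M^{-1}b,\qquad b=2\int_{\bf k}\rho\,(S,1). \tag{15}
$$

Here $\chi_0$ is the response at fixed $\Delta$, which is analytic for ${\rm Re}\,\gamma>0$.

For nonincreasing $f$, the growing mode is a pole of $\chi$. To see this, write the null vector as $u=(1,-\tau)$, so that $b\cdot u=2\int_{\bf k}\rho(S-\tau)$. If $\tau\le2$, this is positive because $S>2$.

If $\tau>2$, set $I_j=\int_{\bf k}\rho S^j(S-\tau)/Z$. The two rows of $\mathcal Mu=0$ read $4I_1=U+V\tau$ and $4I_0=U\tau/y-V$. Also $I_2-\tau I_1\ge0$. Therefore

$$
b\cdot u=2(I_2+yI_0)\ge U\tau+\tfrac12V(\tau^2-y)>0.
$$

The residue never vanishes, so the growing mode modulates the density.

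## V. Prethermal State of the Quenched Unitary Bose Gas

### A. Occupation numbers

In simulations of Eq. (2), $\mu$ and $\Delta$ settle to constants while $n_{\bf k}$ and $c_{\bf k}$ keep oscillating at frequency $2E$ [1,6]. These oscillations dephase in integrals over $\bf k$, including those that give the linear response over a fixed time interval. By the prethermal state we mean the steady state that remains. We take this dephasing from the simulations and do not prove it. Section IV does not depend on it.

To find $f_k$, we apply the Lax-vector method developed for fermionic quenches by Yuzbashyan and co-workers [19]. For $\kappa>0$ define

$$
A=\frac1g+\int_{\bf k}\frac{1+2n_{\bf k}}{k^2+\kappa^2},\qquad B=\int_{\bf k}\frac{2c_{\bf k}}{k^2+\kappa^2},\qquad G(\kappa)=\int_{\bf k}\frac{w}{k^2+\kappa^2}.
$$

Equation (2) gives $i\dot A=\Delta B^*-\Delta^*B$ and $i\dot B=2\Delta A-(\kappa^2+2\mu)B$. Hence $A^2-|B|^2$ is conserved.

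For the initial pure condensate at $1/a=0$, we have $B=2n/\kappa^2$ and $A=B-\kappa/4\pi$. For the steady state, $A=-(\kappa^2+2\mu)G$ and $B=2DG$. Equating the invariants gives

$$
\left[(\kappa^2+2\mu)^2-4D^2\right]G^2=\frac{\kappa^3-16\pi n}{16\pi^2\kappa}. \tag{16}
$$

Since $G>0$, the left side vanishes only at $\kappa^2=2|\mu|\pm2D$. The right side has a single, simple positive zero. This forces

$$
-\mu=D=\tfrac14(16\pi n)^{2/3}\simeq0.448E_{\rm n}, \tag{17}
$$

consistent with the simulated value of about $0.5E_{\rm n}$ [1]. In units with $D=1$,

$$
G(\kappa)=\frac1{4\pi}\sqrt{\frac{\kappa^2+2\kappa+4}{\kappa^3(\kappa+2)}}. \tag{18}
$$

Because $\kappa^2G\to0$ at the origin, $n_0=0$. The inversion formula ${\rm Im}\,G(0^+-ik)=kw/4\pi$ gives

$$
1+2f_k=\sqrt{\frac{1+R}2},\qquad R=\sqrt{1+\frac{64}{k^6}},\qquad 2E=k\sqrt{k^2+4}. \tag{19}
$$

The state is gapless and $f_k$ decreases, so all of Sec. IV applies. We will also need

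$$
\alpha(k)\equiv-\frac{d\ln w}{d\ln E}=1+\frac32\Big(1-\frac1R\Big)\frac{k^2+4}{2k^2+4}, \tag{20}
$$

which decreases from $5/2$ to $1$.

### B. Unstable band

Write $w=W(E^2)$. Since $Sd=E'^2-E^2$,

$$
J_0=\frac12\int_0^1d\beta\int_{\bf k}\left[-\dot W\big(\beta E^2+(1-\beta)E'^2\big)\right],
$$

where the dot denotes the derivative with respect to the argument. By Eq. (20), $-\dot W=\alpha w/2E^2$ is positive and decreasing. Hence $J_0$ is a positive superposition of the volumes of the sets $\{{\bf k}:\beta E^2+(1-\beta)E'^2<C\}$.

The function $E^2=k^2+k^4/4$ is convex. Each such set is therefore the section at fixed $\bf q$ of a convex, centrally symmetric body in $({\bf k},{\bf q})$. By the Brunn-Minkowski inequality [20], the cube root of the section volume is concave on its support. It is also even in $\bf q$, so it does not increase with $q$.

Thus $J_0$ is nonincreasing, and $\Gamma(q)$ falls strictly from $+\infty$ to $-\infty$. It has a single zero $q_c$. *There is exactly one growing mode for each $0<q<q_c$, and none for $q\ge q_c$.*

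### C. Imaginary sound velocity

Set $\gamma=sq$ and let $q\to0$. At fixed $\bf k$, $\rho$ tends to

$$
\rho_s=\frac{w}{4E^2}\,\frac{4E^2s^2+\alpha x^2k^2\cos^2\theta}{4E^2s^2+x^2k^2\cos^2\theta},
$$

where $\theta$ is the angle between $\bf k$ and $\bf q$. This function decreases with $s$ and lies between $w/4E^2$ and $\frac52\,w/4E^2$.

Equations (8) and (11) give $V\to G_1$ and $U/q^2\to\sigma+s^2G_2$, where

$$
G_1=\int_{\bf k}\frac wx,\qquad G_2=\int_{\bf k}\frac w{x^2},\qquad \sigma=\frac{G_1+4G_2}6.
$$

Consider $\mathcal M$ in the basis $(1,0)$, $v=(1,-2)$. The first diagonal element diverges, because $\rho_s$ is not integrable at $k=0$. The off-diagonal element stays bounded (Appendix B). The sign of the determinant is therefore that of

$$
v^{\sf T}\mathcal Mv\to4\left[\frac{\sigma}{s^2}+G_2-G_1+H(s)\right],\qquad H(s)=\int_{\bf k}\rho_s\frac{k^4}{x^2}. \tag{21}
$$

The bracket decreases strictly with $s$. By Eq. (14), $\gamma_q/q$ converges to its zero.

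Since $4E^2=x^2-4$, partial fractions give $H(\infty)=G_1-G_2-G(2)$. From Eq. (18),

$$
4\pi G_1=\sqrt{\sqrt2-\tfrac12}\simeq0.9561,\qquad 4\pi G_2=-\sqrt2\,\pi\,G'(\sqrt2)\simeq0.3156,\qquad 4\pi G(2)=\sqrt{3/8}\simeq0.6124.
$$

These give $4\pi\sigma\simeq0.3698$ and $4\pi H(\infty)\simeq0.0282$. The bounds $H(\infty)\le H(s)\le\frac52H(\infty)$ confine $4\pi\sigma/s^2$ to the interval $[0.570,0.613]$. Restoring units,

$$
\boxed{\;\gamma_q\simeq s\,c_{\rm pth}\,q\quad(q\to0),\qquad 0.77<s<0.81.\;} \tag{22}
$$

The Bogoliubov law of Ref. [1] remains the one-particle spectrum and sets the oscillations of $n_{\bf k}$. The collective density mode, however, has the imaginary velocity $isc_{\rm pth}$.

### D. Largest growth rate

Equation (12) bounds every rate from above. For a lower bound, note that the second matrix in Eq. (7) is positive semidefinite. Dropping its determinant gives

$$
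y\det\mathcal M\ge4\int_{\bf k}\rho\,\frac{U(S^2-y)-2yVS}{S^2+y}-U^2-yV^2.
$$

Take $q=1$ and $y=1/4$. Then $S\ge9/4$, and the fraction is smallest at $S=9/4$. Hence

$$
y\det\mathcal M\ge4J\,\frac{77U-18V}{85}-U^2-\frac{V^2}4. \tag{23}
$$

Appendix C shows that

$$
0.358<4\pi U<0.5,\qquad 0<4\pi V<0.748,\qquad 4\pi J>0.46. \tag{24}
$$

On this range the right side of Eq. (23) increases with $U$ and $J$ and decreases with $V$. It therefore exceeds $(0.305-0.129-0.140)/(4\pi)^2>0$. By Eq. (14), $\gamma_q>1/2$ at $q=1$. In physical units,

$$
\boxed{\;\frac{|\mu|}{2\hbar}<\max_q\gamma_q<\frac{|\mu|}{\hbar},\qquad q_c>\frac{\sqrt{m|\mu|}}{\hbar}\simeq0.47k_{\rm n}.\;} \tag{25}
$$

The fastest mode thus grows by a factor $e$ in a time between $2.2t_{\rm n}$ and $4.5t_{\rm n}$. For the gas of Ref. [3] with $k_{\rm n}=6.7\,\mu{\rm m}^{-1}$ and $t_{\rm n}=27\,\mu$s, the model predicts that a density wave of wavelength $2\,\mu$m does so in $60$ to $121\,\mu$s.

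### E. Departure from the prethermal state

The instability also matters for a perfectly translation-invariant preparation. Let $\hat\varrho_{\bf q}$ be the Fourier component of the density and $\mathcal S_q=\langle\hat\varrho_{\bf q}\hat\varrho_{-\bf q}\rangle/N$ the structure factor. The exact response function is

$$
\chi_q(t,t')=-i\,\frac nN\,\langle[\hat\varrho_{\bf q}(t),\hat\varrho_{-\bf q}(t')]\rangle .
$$

The Cauchy-Schwarz inequality then gives, for the exact dynamics,

$$
\mathcal S_q(t)\,\mathcal S_q(t')\ge\frac{|\chi_q(t,t')|^2}{4n^2}. \tag{26}
$$

By Sec. IV C, the doublet response grows as $e^{\gamma_q(t-t')}$ with a nonzero coefficient. The doublet part of the structure factor is

$$
1+\frac1n\int_{\bf k}\left(n_{\bf k}n_{\bf k+q}+c^*_{\bf k}c_{\bf k+q}\right).
$$

It stays bounded, because the envelopes of $n_{\bf k}$ and $c_{\bf k}$ behave as $k^{-5/2}$ at small $k$ and decay at least as $k^{-2}$ at large $k$. The remainder of $\mathcal S_q$ consists of triplet and quadruplet cumulants.

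Thus, for as long as the exact response follows the doublet prediction, these higher cumulants must grow at least as $e^{2\gamma_q(t-t')}$. The doublet response and the doublet structure factor together violate Eq. (26) after a finite time. At a fixed $q/k_{\rm n}$ in the unstable band, that time is a universal multiple of $t_{\rm n}$.

## VI. Conclusion

We have extended the doublet description of the quenched unitary Bose gas from one-particle excitations to collective modes. Its prethermal state has a single band of purely growing density waves. The sound velocity is imaginary and is fixed to within 3% by Eq. (22), and the largest rate is fixed to within a factor of two by Eq. (25). No other gapless choice of occupation numbers removes the instability. This gives a mechanism and a rate for leaving the prethermal state without a triplet truncation, and hence without the energy violation found in Ref. [1].

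The rates are those of the linearized zero-range doublet model. Efimov correlations and losses act on comparable time scales and may change them, and we have not treated the nonlinear stage. Equation (26) is exact, but it does not say whether the response or the fluctuations depart first from the doublet prediction. Measuring either near $q\approx0.5k_{\rm n}$ would test this.

## Appendix A: Linear response

Write $\hat\psi=(X+iY)/\sqrt2$ and add a potential $\phi$ to Eq. (1). Then

$$
\partial_tX=(\xi+1)Y+s_X,\qquad \partial_tY=-(\xi-1)X+s_Y,
$$

$$
s_X=(\phi-\delta_1)Y+\delta_2X,\qquad s_Y=-(\phi+\delta_1)X-\delta_2Y.
$$

The unperturbed field is a sum of waves $e^{i{\bf k\cdot r}-i\nu t}$ with $\nu=\pm E$. By Eq. (3), their symmetrized weights are

$$
\langle XX^*\rangle=\tfrac12(\xi+1)w,\qquad \langle YY^*\rangle=\tfrac12(\xi-1)w,\qquad \langle YX^*\rangle=-\langle XY^*\rangle=-\tfrac i2\nu w.
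$$

Each wave scatters into $\bf k'$ with time dependence $e^{\lambda t}$, where $\lambda=\gamma-i\nu$:

$$
\delta X=\frac{\lambda s_X+(\xi'+1)s_Y}{N_\nu},\qquad \delta Y=\frac{\lambda s_Y-(\xi'-1)s_X}{N_\nu},\qquad N_\nu=Sd+y-2i\nu\gamma .
$$

The pair amplitude has real part $\langle X^2-Y^2\rangle/2$ and imaginary part $\langle XY+YX\rangle/2$. The density is $\langle X^2+Y^2\rangle/2$ up to a constant. Their first-order changes are

$$
\begin{aligned}
\delta\,{\rm Re}\langle\hat\psi^2\rangle&=\int_{\bf k}\sum_\nu\frac w{N_\nu}\left[(i\nu\gamma-\xi d-2)\delta_1+(\gamma\xi+i\nu d)\delta_2-S\phi\right],\\
\delta\,{\rm Im}\langle\hat\psi^2\rangle&=\int_{\bf k}\sum_\nu\frac w{N_\nu}\left[-(\gamma\xi+i\nu d)\delta_1+(i\nu\gamma-\xi d)\delta_2-\gamma\phi\right],\\
\delta n&=\int_{\bf k}\sum_\nu\frac w{N_\nu}\left[-S\delta_1+\gamma\delta_2\right]+\chi_0\phi .
\end{aligned}
$$

The sums over $\nu$ follow from $\sum_\nu1/N_\nu=2L$ and $\sum_\nu i\nu/N_\nu=-4E^2\gamma/P$. With $4E^2=x^2-4$ and $x=S-d$, they give

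$$
1+\sum_\nu\frac{i\nu\gamma-\xi d}{N_\nu}=(d^2+y)L,\qquad \sum_\nu\frac{\gamma\xi+i\nu d}{N_\nu}=\gamma\,\frac{x(d^2+y)+4d}{P}.
$$

Self-consistency equates the first two changes to $\delta_1/g$ and $\delta_2/g$, with $1/g=-\int_{\bf k}w$. This yields $\mathcal Mu=-\phi b$ and $\delta n=\chi_0\phi-b\cdot u$, which are Eqs. (6) and (15).

The cutoff of Ref. [1] acts on the relative momentum ${\bf k}+{\bf q}/2$. Shifting it to $\bf k$ changes $\mathcal M$ by $O(q^2/\Lambda)$, which vanishes in the zero-range limit.

## Appendix B: Limiting forms

*Static limit.* For real $\gamma$, $L={\rm Re}\,[E'^2-E^2+y-2iE\gamma]^{-1}$. Its angular average is an integral over $\xi'$ and evaluates to logarithms. As $y\to0^+$, it tends to the principal value of $\overline{1/Sd}$ for $k\ne q/2$. Uniformly in small $y$, it is bounded by $C(1+|\ln|k-q/2||)$ at finite $k$ and is $O(k^{-4})$ at large $k$. The same holds with the smooth factors $S^j/Z$ of Eq. (7). Dominated convergence gives Eq. (10).

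*Long-wavelength limit.* Let $y=s^2q^2$ and $p=|{\bf k}+{\bf q}/2|$, so that $S-2=p^2+q^2/4$. We use $P\ge S^2d^2+2y(E^2+E'^2)$ and $w\propto k^{-5/2}$ at small $k$.

For $p<q$, we have $P\ge s^2q^4$ and hence $\rho\le Cw_+/q^2$. This region contributes $O(q^{1/2})$ to $\int_{\bf k}\rho(S-2)$.

For $p>q$, both $k$ and $k'$ lie between $p/2$ and $3p/2$, and

$$
\rho\le\frac{w_+}{2(E^2+E'^2)}+\frac{w_-}{Sd}\le C\min\left(p^{-9/2},p^{-6}\right).
$$

Thus $\rho(S-2)$ has an integrable bound independent of $q$. It follows that the off-diagonal element $-U-2V+4\int_{\bf k}\rho S(S-2)/Z$ is bounded, and that $\int_{\bf k}\rho(S-2)^2/Z\to H(s)$.

## Appendix C: Bounds at $q=1$, $y=1/4$

Here $x=k^2+2$, $\bar S=x+\frac12$ and $\bar S^2-k^2=x^2+\frac94$. Equation (18) at $\kappa=\sqrt{5/2}$ and at $\kappa=(3+i)/2$, where $(4\pi G)^2=(56-62i)/125$, gives

$$
4\pi\!\int_{\bf k}\frac w{\bar S}\simeq0.82618,\qquad 4\pi\!\int_{\bf k}\frac{wx}{x^2+9/4}\simeq0.74712,\qquad 4\pi\!\int_{\bf k}\frac{w}{x^2+9/4}\simeq0.22129 .
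$$

*Bound on $V$.* Since $\overline{1/Z}<\overline{1/S^2}=1/(x^2+\frac94)$, we have $4\pi V<0.748$.

*Bounds on $U$.* Expanding the logarithm in $\overline{1/S}$ in powers of $k/\bar S$ gives

$$
\frac1{\bar S}\le\overline{1/S}\le\frac2{3\bar S}+\frac{\bar S}{3(x^2+9/4)} .
$$

Jensen's inequality gives

$$
x\,\overline{1/SZ}\ge\frac{x}{\bar S(\bar S^2+1/4)}\ge\frac{3/4}{x^2+9/4},
$$

where the last step is equivalent to $(x-2)^2(x-\frac12)+\frac54\ge0$. Equation (8) then yields

$$
U\ge\int_{\bf k}w\left[\frac1{3\bar S}+\frac{15/16-x/6}{x^2+9/4}\right]>\frac{0.358}{4\pi},\qquad U\le\int_{\bf k}\frac w{2\bar S}+\frac V9<\frac{0.5}{4\pi}.
$$

*Bound on $J$.* Split $w$ into $\min[w,w(\frac12)]$ and a remainder supported on $k<\frac12$. The first part is nonincreasing, so it contributes nonnegatively to $J$ by Eq. (9).

For $k\le\frac12$, $d$ is uniformly distributed on $[\frac12-k,\frac12+k]$. We have $1/L=z+E^2/z$ with $z=Sd+\frac14\ge2d+\frac14>0$, and

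$$
\bar z=\tfrac32+\tfrac56k^2,\qquad \overline{1/z}\le\int_0^1\frac{dt}{2t+1/4}=\ln3,\qquad E^2\le\tfrac{17}{16}k^2 .
$$

By Jensen's inequality, $\bar L\ge(\frac32+2.1k^2)^{-1}\ge\frac23-0.94k^2$. Equation (19) gives $k^2w\ge0.97k^{-1/2}$ on this range, and $w(\frac12)<5.54$. Therefore

$$
4\pi J\ge\frac2\pi\int_0^{1/2}\left(0.97k^{-1/2}-5.54k^2\right)\left(\tfrac23-0.94k^2\right)dk>\frac2\pi\times0.728>0.46 .
$$

This completes the proof of Eq. (24).

## References

[1] V. E. Colussi, H. Kurkjian, M. Van Regemortel, S. Musolino, J. van de Kraats, M. Wouters, and S. J. J. M. F. Kokkelmans, Phys. Rev. A **102**, 063314 (2020); arXiv:2007.08935.

[2] P. Makotyn, C. E. Klauss, D. L. Goldberger, E. A. Cornell, and D. S. Jin, Nat. Phys. **10**, 116 (2014).

[3] C. Eigen, J. A. P. Glidden, R. Lopes, E. A. Cornell, R. P. Smith, and Z. Hadzibabic, Nature **563**, 221 (2018).

[4] A. G. Sykes *et al.*, Phys. Rev. A **89**, 021601(R) (2014).

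[5] A. Muñoz de las Heras, M. M. Parish, and F. M. Marchetti, Phys. Rev. A **99**, 023623 (2019).

[6] C. Gao, M. Sun, P. Zhang, and H. Zhai, Phys. Rev. Lett. **124**, 040403 (2020).

[7] S. Musolino *et al.*, *Bose-Einstein condensation of Efimovian triples in the unitary Bose gas*, arXiv:2106.10991.

[8] J. van de Kraats *et al.*, *Resonance triplet dynamics in the quenched unitary Bose gas*, arXiv:2309.04587.

[9] G. S. Jeon, L. Yin, S. W. Rhee, and D. J. Thouless, Phys. Rev. A **66**, 011603(R) (2002).

[10] S. Basu and E. J. Mueller, *Stability of bosonic atomic and molecular condensates near a Feshbach resonance*, arXiv:cond-mat/0507460.

[11] L. Yin, Phys. Rev. A **77**, 043630 (2008).

[12] A. Koetsier, P. Massignan, R. A. Duine, and H. T. C. Stoof, Phys. Rev. A **79**, 063609 (2009).

[13] G. E. Cragg and A. K. Kerman, *On the quantum instability of attractive Bose systems*, arXiv:0712.2495.

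[14] M. Dzero, E. A. Yuzbashyan, and B. L. Altshuler, Europhys. Lett. **85**, 20004 (2009).

[15] A. Grankin, V. Galitski, and V. Oganesyan, *Negative superfluid density and spatial instabilities in driven superconductors*, arXiv:2501.08216.

[16] M. Roy Choudhury, S. S. Bakshi, P. Majumdar, and A. Ghosal, *Spatial instability of a homogeneous superconductor after an interaction quench*, arXiv:2609.13426.

[17] R. Combescot, M. Yu. Kagan, and S. Stringari, Phys. Rev. A **74**, 042717 (2006).

[18] O. Penrose, Phys. Fluids **3**, 258 (1960).

[19] E. A. Yuzbashyan, M. Dzero, V. Gurarie, and M. S. Foster, Phys. Rev. A **91**, 033628 (2015).

[20] R. J. Gardner, Bull. Am. Math. Soc. **39**, 355 (2002).
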